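# Strongly coupled double chains with base pairing: extended bands require periodic DNA sequencing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether base pairing can open a conducting band in DNA has been examined mainly for random sequences. We treat the base paired double chain for an arbitrary individual sequence. Above a threshold inter chain coupling, independent of the sequence, absolutely continuous spectrum exists if and only if the sequence is eventually periodic. For all other sequences the energy integrated transmission vanishes with length. At lower couplings, down to half the spread of the site energies, we exclude extended bands of such sequences in two explicit energy windows, apart from a discrete set of couplings. Effective delocalization does hold for every sequence when the pairs have equal mean energies, up to a length that diverges with the coupling.

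PACS numbers: 72.15.Rn, 72.80.Le, 87.14.Gg

The prospect of DNA as a molecular wire depends on whether the molecule itself can carry a coherent current over long distances. Experiments have found this hard to separate from the effects of contacts and environment [1]. Theory faces a different obstacle. Strands can be synthesized with nearly any sequence, and natural ones show long range correlations [2], so a complete answer cannot rest on one statistical ensemble.

Caetano and Schulz [3] proposed that base pairing delocalizes electrons whatever the sequence. From participation ratios of random double chains they inferred effective delocalization over a wide parameter range, and bands of truly extended states at strong inter chain coupling. The second claim was contested, again for random sequences, by transfer matrix calculations [4,5]. For independent rungs, Goldsheid's criterion [6] gives a rigorous route to nonzero Lyapunov exponents. These arguments use the randomness, and leave open whether some correlated or designed sequence conducts.

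For a single chain that question is settled. A potential with finitely many values allows absolutely continuous (ac) spectrum only if it is eventually periodic, as shown by Kotani [7] for stationary sequences and by Remling [8] in general. The extensions to coupled chains [9–11] require all channels to be open at once. Some restriction is needed, since suitably tuned disordered ladders contain a decoupled ordered channel [12]. At strong coupling the DNA double chain has one open channel, coupled by the disorder to a closed one, and those theorems do not apply.

In this work we address both aspects of Ref. [3] with no statistical assumption. First, we prove that at strong coupling no aperiodic sequence has a band of extended states, and we continue this result to moderate couplings. Second, we prove a bound on the participation ratio that holds for every sequence.

We use the tight-binding model of Ref. [3]. The first chain carries bases $s=(s_0,s_1,\dots)$ from {A, C, G, T}, and the second carries their partners. The intra and inter chain hoppings are $V$ and $V'$. Their signs can be gauged away, and we take $V=1$, $V'>0$. The four site energies $\varepsilon_X$ are assumed distinct. We measure them from the midpoint of their range and put $\delta=\max|\varepsilon_X|$. For the bonding and antibonding amplitudes $\psi_n=(x_n,y_n)$, the equation $H\psi=E\psi$ reads

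$$
\psi_{n+1}+\psi_{n-1}+U_n\psi_n=\begin{pmatrix}\lambda&0\\0&\mu\end{pmatrix}\psi_n,\qquad U_n=\begin{pmatrix}m_n&d_n\\d_n&m_n\end{pmatrix},\tag{1}
$$

with $\lambda=E-V'$ and $\mu=E+V'$. Here $m_n\pm d_n$ are the site energies of the $n$th pair. Thus $|m_n|+|d_n|\le\delta$, $d_n\ne0$, and $(m_n,d_n)$ determines $s_n$. The operator $H$ acts on $n\ge0$, with $\psi_{-1}=0$. Its spectrum lies in $\big||E|-V'\big|\le2+\delta$.

By a band of truly extended states we mean ac spectrum of $H$. For a finite molecule, let $H_N$ be the restriction of $H$ to $N$ pairs. With wide band contacts of strength $\Gamma>0$, the Landauer transmission is

$$
T_N(E)=4\Gamma^2\|G_N(0,N-1)\|_2^2,\qquad G_N=(H_N-i\Gamma P_0-i\Gamma P_{N-1}-E)^{-1},\tag{2}
$$

where $P_n$ projects on the $n$th pair and $\|\cdot\|_2$ is the Hilbert–Schmidt norm. The participation ratio of a normalized eigenstate of $H_N$, with site amplitudes $a_{n,l}$, is $PR=(2N\sum_{n,l}|a_{n,l}|^4)^{-1}$.

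**Theorem 1.** *Let $s$ be any sequence that is not eventually periodic.*

*(a) There is a $V_0$, depending on the site energies but not on $s$, such that $H$ has no ac spectrum for $V'\ge V_0$.*

*(b) There is a set $Z_s\subset(\delta,V_0)$, with no accumulation point except possibly $\delta$, such that for $V'>\delta$, $V'\notin Z_s$, there is no ac spectrum in the windows*

$$
|E|>E_*=\max(\delta,\;2+2\delta-V').\tag{3}
$$

*For $V'>2+2\delta$ the windows contain the whole spectrum, and only finitely many such couplings belong to $Z_s$.*

*(c) If $H$ has no ac spectrum in a bounded interval $I$, then $\int_IT_N\,dE\to0$ as $N\to\infty$.*

An eventually periodic sequence has Bloch bands, so (a) is an exact criterion. Part (b) reaches the regime in which Ref. [3] reported true delocalization. For $V=2$ eV, $V'=3$ eV and site energies within $0.5$ eV of $10$ eV, the windows are $E<8$ eV and $E>12$ eV. No aperiodic sequence can sustain an extended band there over any interval of couplings.

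**Theorem 2.** *Suppose that $m_n$ is constant along a molecule of $N$ pairs, and measure energies from this constant. Write the values of $d_n^2$ as $\bar d^2\pm\nu$, with $\nu\ge0$. For every sequence, each eigenstate with $\mu>2$ and $\lambda-\bar d^2/\mu=2\cos k$, $0<k<\pi$, satisfies*

$$
\Big|PR-\frac23\Big|\le C\left[\frac{N}{\sin k}\Big(\frac{\nu}{\mu}+\frac{2\delta^2}{\mu(\mu-2)}\Big)+\frac1{N|\sin2k|}+\frac{\delta^2}{(\mu-2)^2}\right],\tag{4}
$$

*with an absolute constant $C$.*

The hypothesis holds for all molecules if $\varepsilon_A+\varepsilon_T=\varepsilon_C+\varepsilon_G$. It also holds, with $\nu=0$, for any molecule made of A and T alone.

We prove Theorem 1 first. Multiplying $a_{n,l}$ by $(-1)^{n+l}$ turns $H$ into minus the Hamiltonian with opposite site energies, so it suffices to treat $E>E_*$.

A two-sided sequence $\omega$ is a *right limit* of $s$ if $\omega_m=\lim_k s_{n_k+m}$ for some $n_k\to\infty$. If $s$ is not eventually periodic, it has two right limits with

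$$
\omega_n=\omega'_n\quad(n<0),\qquad\omega_0\ne\omega'_0.\tag{5}
$$

Indeed, for each $L$ there are two positions beyond $L$ that carry different bases but are preceded by the same $L$ bases. Otherwise every late block of $L$ bases would determine the next base, forcing eventual periodicity. Letting $L\to\infty$ along a subsequence gives (5). This pair depends on $s$ alone. We will show that ac spectrum forces one Green function element of $\omega$ and $\omega'$ to coincide, and that this fails at strong coupling.

We identify a solution of (1) with its datum $v=(p,q)=(\psi_n,\psi_{n-1})\in\mathbb C^4$, at $n=0$ unless stated otherwise. The bilinear Wronskian $\{v,v'\}=p\cdot q'-q\cdot p'$ of two solutions does not depend on $n$. The current $j(v)=\{\bar v,v\}/2i$ obeys

$$
j_n-j_{n+1}=\eta|\psi_n|^2,\qquad\eta=\operatorname{Im}E.\tag{6}
$$

For a two-sided sequence and $\eta>0$, the solutions square summable at $\pm\infty$ form complementary planes $L_\pm$. The Wronskian vanishes on each. For any such pair of planes, decompose $v=v_++v_-$ and define

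$$
Sv=v_+-v_-,\qquad Q(v)=\{v_-,v_+\}=\tfrac12\{v,Sv\}.
$$

The form $\{v,Sv'\}$ is symmetric. For real $v$ we have $Q=\{\bar v,v_+\}$ and $\bar Q=\{\bar v_-,v\}$. Subtracting gives

$$
\operatorname{Im}Q(v)=j(v_+)-j(v_-).\tag{7}
$$

So $Q(v)$ is a Herglotz function of $E$, and $S$ has finite nontangential boundary values almost everywhere [13]. Joining the solutions $v_+$ and $-v_-$ at the origin shows that

$$
Q\big((0,b)\big)=b\cdot G\,b,\tag{8}
$$

where $G$ is the $(0,0)$ block of the resolvent $(H^\omega-E)^{-1}$ of the two-sided sequence.

The first lemma isolates the closed channel. Put $\Lambda=\max(2,|\lambda|)$. The set $\mathcal D=\{(E,V'):V'>\delta,\ E>E_*\}$ is exactly the set where $\mu-\Lambda>2\delta$.

**Lemma 1.** *For every two-sided sequence, (1) has a solution $\phi$ that decays exponentially at $-\infty$, with $\phi_0=(\beta,1)$ and the following properties.*

*(a) Its datum depends only on the bases at $n<0$, continuously under base by base convergence. It is real on $\mathcal D$. On a complex neighborhood of $\mathcal D$ it is analytic and locally bounded, with the neighborhood and the bounds independent of the sequence.*

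*(b) Moving the origin changes $\phi$ only by a nonzero factor.*

*(c) The mirror solution $\tilde\phi$, which decays at $+\infty$, satisfies $\{\phi,\tilde\phi\}\ne0$ on $\mathcal D$.*

*Proof.* Choose $\kappa>0$ so that $h=2\cosh\kappa$ obeys $\Lambda+\delta<h<\mu-\delta$. Use the norm $\sup_{n\le-1}e^{-\kappa n}\max(|x_n|,|y_n|)$. Let $u_0=0$, $u_1=1$, $u_{r+1}=\lambda u_r-u_{r-1}$, and let $\Delta$ be the hopping operator on $n\le-1$. For $\psi$ of finite norm, Eq. (1) at the sites $n\le-1$ is equivalent to

$$
x_n=-\sum_{r\ge1}u_r\,(U\psi)^x_{n-r}\quad(n\le0),\qquad y=(\mu-\Delta)^{-1}\big[y_0\,\delta_{n,-1}+(U\psi)^y\big].\tag{9}
$$

No homogeneous term appears in $x$, because no nonzero free bonding solution decays as fast as $e^{\kappa n}$. We have $\sum_r|u_r|e^{-\kappa r}\le1/(h-\Lambda)$ and $\|\Delta\|\le h$. So (9) is a contraction, with constant $\delta/\min(h-\Lambda,\mu-h)<1$.

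Hence there is exactly one solution of finite norm for each $y_0$, and we take $y_0=1$. Uniqueness gives (b), and shows that $\phi$ does not depend on $\kappa$. The Neumann series converges uniformly in the sequence, also for nearby complex $\lambda,\mu$. This gives (a).

For (c), the same contraction on the whole line solves $(H^\omega-E)\psi=(0,1)\delta_{n,0}$ with $|\psi_n|\le Ce^{\kappa n}$. On $n\le0$, $\psi=a\phi$ for some $a$. On $n\ge1$, the Wronskian of $\psi$ and $\tilde\phi$ vanishes, because $\tilde\phi_n=O(e^{-\kappa'n})$ for an admissible $\kappa'>\kappa$. The jump of this Wronskian at the source is $(0,1)\cdot\tilde\phi_0=1$. Thus $-a\{\phi,\tilde\phi\}=1$. ∎

Let $\phi^\perp=\{v:\{\phi,v\}=0\}$. With $e_4=((0,0),(0,1))$ we have $\{\phi,e_4\}=1$, so $\Pi w=w-\{\phi,w\}e_4$ projects onto $\phi^\perp$. Whenever $\phi\in L_-$, we have $L_-\subset\phi^\perp$. Then $S$ and $Q$ pass to the two dimensional quotient $\phi^\perp/\phi$, where the Wronskian is nondegenerate. This quotient is the open channel.

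Let $g(E)$ be the $(0,0)$ block of $(H-E)^{-1}$ for the one-sided sequence $s$. Let $\Sigma$ be the set of $t>E_*$ at which $g(t+i0)$ exists, is finite, and has nonzero imaginary part. There is ac spectrum in the window exactly when $\Sigma$ has positive measure [13]. The next lemma says that right limits do not reflect in the open channel.

**Lemma 2.** *Let $V'>\delta$ and let $\omega$ be a right limit of $s$. For almost every $t\in\Sigma$, $\operatorname{Re}Q^\omega(v)=0$ at $E=t+i0$ for all real $v\in\phi^\perp$.*

*Proof.* Extend $s$ arbitrarily to $n<0$. Fix $t_0\in\Sigma$ and $0<\alpha<1$.

(i) *A contact matched at $t_0$.* At the origin $L_+=\{(-gq,q)\}$, and the current on this plane is $\bar q\cdot(\operatorname{Im}g)q$. These formulas extend to $t_0$, where $L_+$ still contains the real vector $\tilde\phi$. By Lemma 1(c), $L_+=\operatorname{span}(\tilde\phi,\chi)$ there, for some $\chi\in\phi^\perp$. Adding a multiple of $\tilde\phi$ to a vector of $L_+$ does not change its current. Since $\operatorname{Im}g(t_0+i0)$ is nonnegative and nonzero, $j(\chi)>0$.

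For $E$ near $t_0$ put $\zeta=\Pi(E)\bar\chi$ and $L_0(E)=\operatorname{span}(\phi,\zeta)$. The Wronskian vanishes on $L_0$. For small $\eta>0$ and some $c>0$,

$$
j(\phi)=-\eta\sum_{n<0}|\phi_n|^2\le-c\eta,\qquad j(\zeta)\le-c,\qquad\{\bar\phi,\zeta\}=O(\eta).
$$

The last estimate holds because $\bar\phi-\phi=O(\eta)$. So $j$ is negative definite on $L_0$ throughout a small upper half disc $D$ centered at $t_0$.

We now use $L_0$ in place of $L_-$. Transport $L_0$ and $L_+$ to site $n\ge2$ by (1), and denote the resulting $S,Q$ by $S_n,Q_n$. Let $\Pi_n$ be the projection built from $\phi$ normalized at $n$. For a fixed real $w$, put

$$
f_n(E)=Q_n(\Pi_nw).
$$

(ii) *Real energies.* At $t_0$ the planes $L_0=\operatorname{span}(\phi,\bar\chi)$ and $L_+$ are complementary. A real $v\in\phi^\perp$ has the form $a\chi+\bar a\bar\chi+a'\phi$, and then $Q(v)=2i|a|^2j(\chi)$. Thus $Q$ is $i$ times a positive definite form on the real quotient. By continuity, $|\operatorname{Re}Q|\le\alpha\operatorname{Im}Q$ on that quotient for all $t$ in a set

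$$
B=\{t\in\Sigma:\ |t-t_0|+\|g(t+i0)-g(t_0+i0)\|<r_0\},
$$

with $r_0>0$ smaller than the radius of $D$. At real energies the transfer matrices are real. They preserve the Wronskian and, by Lemma 1(b), the line of $\phi$. Therefore

$$
|\operatorname{Re}f_n(t)|\le\alpha\operatorname{Im}f_n(t)\qquad\text{for all }t\in B\text{ and all }n\ge2.\tag{10}
$$

(iii) *Complex energies.* Let $E\in D$. By (6), at site $n$ we have $j(v)\ge c\eta|v|^2$ on $L_+$ and $j(v)\le-c\eta|v|^2$ on the transported $L_0$. Here we used that any two consecutive amplitudes control the neighboring ones. The planes are thus complementary. For real $v$, Eq. (7) gives

$$
c\eta\,(|v_+|^2+|v_-|^2)\le\operatorname{Im}Q_n(v)\le|v|\,|v_+|,
$$

so $\|S_n\|\le C/\eta$. Write $\Pi_nw=v_1+iv_2$ with real $v_1,v_2$. Lemma 1(a) gives $v_1=O(1)$ and $v_2=O(\eta)$. Since

$$
f_n=Q_n(v_1)+i\{v_1,S_nv_2\}-Q_n(v_2),
$$

there is a $C_0$ with $\operatorname{Im}f_n+C_0\ge1$ on $D$. It is independent of $n$ and $\alpha$, and of $t_0$ in a compact part of the window. Hence $\theta_n=\arg(f_n+iC_0)$ is harmonic on $D$, with values in $(0,\pi)$. By (10), its boundary values on $B$ satisfy $|\theta_n-\pi/2|\le\alpha$.

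(iv) *The limit.* Let $n_k$ define $\omega$, and fix $E\in D$. By (6), any limit point of the transported planes $L_0$ consists of solutions for $\omega$ that are square summable at $-\infty$. It therefore equals $L_-^\omega$. Likewise the planes $L_+$ converge to $L_+^\omega$. With Lemma 1(a), this gives $f_{n_k}\to f=Q^\omega(\Pi^\omega w)$ pointwise on $D$.

When uniformly bounded harmonic functions converge pointwise, their boundary values converge weak-$*$, since Poisson kernels span a dense subspace of $L^1$. So $|\arg(f+iC_0)-\pi/2|\le\alpha$ almost everywhere on $B$.

The sets $B$ correspond to open subsets of the graph of $g(t+i0)$ over $\Sigma$, so countably many of them cover $\Sigma$. Letting $\alpha\to0$ along a sequence gives $\operatorname{Re}f(t+i0)=0$ for almost every $t\in\Sigma$. Finitely many choices of $w$ determine the whole quadratic form. ∎

Now take the pair (5), and mark quantities belonging to $\omega'$ by a prime. The two sequences share $\phi$ and $L_-$. With $b=(1,-\beta)$ the vector $(0,b)$ lies in $\phi^\perp$. Define

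$$
F(E,V')=b\cdot(G-G')\,b.\tag{11}
$$

Suppose that $\Sigma$ has positive measure. The common plane $L_-$ is the range of $1-S$ and the kernel of $1+S'$, so

$$
(1+S')(1-S)=0,
$$

and this identity passes to boundary values. By Lemma 2 and polarization, $\bar S=-S$ and $\bar S'=-S'$ on $\phi^\perp/\phi$, almost everywhere on $\Sigma$. Complex conjugation therefore gives $(1-S')(1+S)=0$ on the quotient. Subtracting the two identities yields $S=S'$ there.

By (8), $F$ then has nontangential limit zero on a set of positive measure. By Privalov's uniqueness theorem [13], $F$ vanishes identically just above the half line $E>E_*$. Above the spectrum $G$ and $G'$ are continuous up to the real axis. We conclude that

$$
\text{ac spectrum in }E>E_*\quad\Longrightarrow\quad F(E,V')=0\ \text{ for all }E>V'+2+\delta.\tag{12}
$$

It remains to show that $F$ detects a single change of base. The delicate case is the exchange of the two bases of a pair, whose leading effect cancels. We evaluate $F$ on the curve $\mu=\lambda^2$, where the competing contributions have different orders.

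**Lemma 3.** *There is a $\lambda_0$, depending only on the site energies, such that $F\ne0$ at $V'=(\lambda^2-\lambda)/2$, $E=V'+\lambda$, for all $\lambda\ge\lambda_0$ and all pairs (5).*

*Proof.* All error terms below are uniform in the sequences. In (9) take $h=\lambda^2/2$. The contraction constant and $e^{-\kappa}$ are both $O(\lambda^{-2})$. So $\phi_{-1}=(0,\lambda^{-2})+O(\lambda^{-4})$ and $|\phi_{-r}|\le(C\lambda^{-2})^r$. Since $|u_r|\le\lambda^{r-1}$, the first equation of (9) gives

$$
\beta=-d_{-1}\lambda^{-2}+O(\lambda^{-3}).\tag{13}
$$

Let $\psi=(H^\omega-E)^{-1}b\,\delta_{n,0}$. Its components satisfy

$$
\begin{aligned}
(\lambda-m_n)x_n&=x_{n+1}+x_{n-1}+d_ny_n-\delta_{n,0},\\
(\mu-m_n)y_n&=y_{n+1}+y_{n-1}+d_nx_n+\beta\,\delta_{n,0}.
\end{aligned}\tag{14}
$$

Expansion about the diagonal gives $|\psi_n|\le(C/\lambda)^{|n|+1}$. Inserting this in (14), we find in turn

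$$
x_0=-\lambda^{-1}+O(\lambda^{-2}),\quad x_{\pm1}=-\lambda^{-2}+O(\lambda^{-3}),\quad y_0=O(\lambda^{-3}),\quad y_{\pm1}=O(\lambda^{-4}).
$$

The same holds for $\psi'$. By the resolvent identity, $F=\sum_{n\ge0}F_n$ with

$$
F_n=(m'_n-m_n)(x_nx'_n+y_ny'_n)+(d'_n-d_n)(x_ny'_n+y_nx'_n).
$$

Consequently

$$
\sum_{n\ge1}F_n=(m'_1-m_1)\lambda^{-4}\big[1+O(\lambda^{-1})\big]+O(\lambda^{-6}).\tag{15}
$$

If $m'_0\ne m_0$, then $F\sim(m'_0-m_0)\lambda^{-2}$ and we are done. Otherwise write $y_0=(d_0x_0+\rho)/(\mu-m_0)$, where $\rho=\beta+y_1+y_{-1}$. By (13), both $\rho$ and $\rho'$ equal $-d_{-1}\lambda^{-2}+O(\lambda^{-3})$. Then

$$
\begin{aligned}
F_0&=\frac{d'_0-d_0}{\mu-m_0}\big[(d_0+d'_0)x_0x'_0+x_0\rho'+x'_0\rho\big]\\
&=(d_0'^2-d_0^2)\lambda^{-4}\big[1+O(\lambda^{-1})\big]+2(d'_0-d_0)d_{-1}\lambda^{-5}+O(\lambda^{-6}).
\end{aligned}\tag{16}
$$

Three cases remain.

1. If $d_0'^2\ne d_0^2$, one of the two rungs is an A–T pair and the other a C–G pair. Both kinds then have the same $m$, so $m'_1=m_1$ and $F\sim(d_0'^2-d_0^2)\lambda^{-4}$.
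2. If $d'_0=-d_0$ and $m'_1\ne m_1$, then $F\sim(m'_1-m_1)\lambda^{-4}$.
3. If $d'_0=-d_0$ and $m'_1=m_1$, then $F\sim-4d_0d_{-1}\lambda^{-5}$.

Each leading coefficient belongs to a finite set of nonzero numbers fixed by the site energies. ∎

*Proof of Theorem 1.* Choose $V_0>2+2\delta$ so large that every $V'\ge V_0$ corresponds to some $\lambda\ge\lambda_0$ with $\lambda>2+\delta$. Lemma 3 then contradicts the conclusion of (12). Since the windows contain the spectrum, this proves (a).

For (b), $F$ is jointly real analytic on the convex set $\{V'>\delta,\ E>V'+2+\delta\}\subset\mathcal D$. Let $Z$ be the set of $V'$ at which $F$ vanishes for all such $E$. Suppose that $Z$ accumulates at a point $V'_*>\delta$. Then $F(E,\cdot)$ vanishes identically for each $E>V'_*+2+\delta$. So $F\equiv0$, contrary to Lemma 3. By (12), we may take $Z_s$ to be the union of $Z$ and its counterpart for the lower window.

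For (c), consider the reflection matrix $r_N=1+2i\Gamma G_N(0,0)$. The identity

$$
G_N-G_N^*=2iG_N(\Gamma P_0+\Gamma P_{N-1}+\eta)G_N^*
$$

shows that $r_N$ is a contraction for $\eta\ge0$, and that $T_N=2-\|r_N\|_2^2$ for real $E$. For $\eta>0$, strong resolvent convergence gives

$$
r_N\to r=(1-i\Gamma g)^{-1}(1+i\Gamma g).
$$

As in step (iv), the boundary values converge weakly in $L^2(I)$. Without ac spectrum, $g(t+i0)$ is real symmetric almost everywhere on $I$, so $r$ is unitary there. Weak lower semicontinuity of the norm gives $\liminf\int_I\|r_N\|_2^2\,dE\ge2|I|$, which is (c). ∎

The last argument also works for a family of different molecules that converge base by base. This yields a statement about finite molecules, uniform in the sequence.

**Corollary.** *Fix $V'\ge V_0$, $\Gamma$, a bounded interval $I$, a number $T_*>0$ and an integer $K\ge2$. Every sufficiently long molecule with $\int_IT_N\,dE\ge T_*$ contains a block of bases repeated $K$ times in a row.*

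*Proof.* Otherwise there are arbitrarily long such molecules with no $K$-fold repeat. A subsequence converges to an infinite sequence with no $K$-fold repeat, which cannot be eventually periodic. By (a) and the proof of (c), the integrals tend to zero along that subsequence, a contradiction. ∎

We turn to the effective delocalization, which comes from the fact that the disorder then acts on the bonding channel only in second order.

*Proof of Theorem 2.* Let $\hat d=\operatorname{diag}(d_n)$, and let $\Delta$ now be the hopping operator of the finite chain. Eliminating $y=(\mu-\Delta)^{-1}\hat d\,x$ from (1) gives

$$
x_{n+1}+x_{n-1}-2\cos k\;x_n=-(Rx)_n,\qquad R=\hat d\,(\mu-\Delta)^{-1}\hat d-\bar d^2/\mu.
$$

In the maximum norm, $\|R\|\le\sigma=\nu/\mu+2\delta^2/[\mu(\mu-2)]$. Variation of constants gives

$$
x_n=a\sin k(n+1)-\sum_{0\le l<n}\frac{\sin k(n-l)}{\sin k}\,(Rx)_l.
$$

Put $\tau=N\sigma/\sin k$. We may assume that the bracket in (4) is small, since otherwise the bound is trivial. Then $\max|x_n|\le2|a|$, and

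$$
x_n=a\,[\sin k(n+1)+O(\tau)],\qquad|y_n|\le2|a|\delta/(\mu-2).
$$

The averages of $\sin^2k(n+1)$ and $\sin^4k(n+1)$ over the molecule are $1/2$ and $3/8$, with errors $O(1/(N|\sin2k|))$. The site amplitudes are $(x_n\pm y_n)/\sqrt2$, so

$$
PR=\frac{\big[\sum_n(x_n^2+y_n^2)\big]^2}{N\sum_n(x_n^4+6x_n^2y_n^2+y_n^4)}.
$$

Substitution gives (4). ∎

At strong coupling, and away from the edges and center of the band, the $PR$ of a long molecule thus stays near $2/3$ until $N$ approaches the order of $\min(V'/\nu,\,V'^2/\delta^2)$. This length can be made as large as desired within the regime of Theorem 1(a). A participation ratio of $2/3$ at a fixed length therefore does not establish an extended band.

In conclusion, we have determined which sequences give extended bands in the strongly coupled base paired double chain: exactly the eventually periodic ones. The earlier objections to Ref. [3] concern random sequences [4,5]. Theorem 1 also covers quasiperiodic, substitutional, long range correlated and designed ones.

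The closest general results are the theorems of Acharya [10] and of Carvalho and Freitas [11], which need $\operatorname{Im}g$ to have full rank. In our windows its rank is at most one for every sequence, because $L_+$ contains the real vector $\tilde\phi$. The use of right limits follows Remling [8], and step (iv) adapts the value distribution method of Breimesser and Pearson [14]. Isolating a two dimensional open sector is the idea behind the Kotani theory of Ge, Jitomirskaya and You [15] for ergodic families. Lemma 2 is a counterpart for one fixed sequence and all its right limits, and Lemma 3 shows that the open sector alone distinguishes the bases. For single chains, the link between conductance and ac spectrum is due to Bruneau *et al.* [16]. The weakening of random disorder by antisymmetric correlations was noted in Ref. [17], and Theorem 2 makes it a bound for each sequence.

Our proof does not cover the energies $|E|\le E_*$ when $V'\le2+2\delta$. Nor does it cover $V'\le\delta$, which includes the weakly coupled parametrization of Ref. [3]. It does not decide whether $Z_s$ is empty, or whether the remaining spectrum is pure point or singular continuous. At strong coupling, base pairing can postpone backscattering to very long distances, but a conducting band requires an eventually periodic sequence.

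---

[1] R. G. Endres, D. L. Cox, and R. R. P. Singh, Rev. Mod. Phys. **76**, 195 (2004).

[2] C.-K. Peng *et al.*, Nature **356**, 168 (1992).

[3] R. A. Caetano and P. A. Schulz, arXiv:cond-mat/0409245; Phys. Rev. Lett. **95**, 126601 (2005).

[4] A. Sedrakyan and F. Domínguez-Adame, Phys. Rev. Lett. **96**, 059703 (2006).

[5] E. Díaz, A. Sedrakyan, D. Sedrakyan, and F. Domínguez-Adame, Phys. Rev. B **75**, 014201 (2007).

[6] I. Ya. Goldsheid, Commun. Math. Phys. **174**, 347 (1995).

[7] S. Kotani, Rev. Math. Phys. **1**, 129 (1989).

[8] C. Remling, Ann. of Math. **174**, 125 (2011).

[9] S. Kotani and B. Simon, Commun. Math. Phys. **119**, 403 (1988).

[10] K. R. Acharya, arXiv:2603.00299.

[11] S. L. Carvalho and D. C. P. Freitas, arXiv:2607.03507.

[12] S. Sil, S. K. Maiti, and A. Chakrabarti, Phys. Rev. B **78**, 113103 (2008); F. A. B. F. de Moura, R. A. Caetano, and M. L. Lyra, Phys. Rev. B **81**, 125104 (2010).

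[13] We use three classical facts. Herglotz functions have finite nontangential limits almost everywhere. The ac density of the matrix spectral measure is $\pi^{-1}\operatorname{Im}g(t+i0)$. An analytic function with nontangential limit zero on a boundary set of positive measure vanishes identically. See F. Gesztesy and E. Tsekanovskii, Math. Nachr. **218**, 61 (2000), and P. Koosis, *Introduction to $H_p$ Spaces*, 2nd ed. (Cambridge University Press, 1998).

[14] S. V. Breimesser and D. B. Pearson, Math. Phys. Anal. Geom. **3**, 385 (2000).

[15] L. Ge, S. Jitomirskaya, and J. You, arXiv:2308.09321 and arXiv:2609.15812.

[16] L. Bruneau, V. Jakšić, Y. Last, and C.-A. Pillet, arXiv:1504.07285.

[17] R. C. P. Carvalho, M. L. Lyra, F. A. B. F. de Moura, and F. Domínguez-Adame, J. Phys.: Condens. Matter **23**, 175304 (2011).
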